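# The permutation trinomials $x^r(1+ax+bx^\sigma)$ with $\sigma^2=2$

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $q=2^m$ and $N=q-1$, and let $\mathrm{Tr}$ be the absolute trace of $\mathbb F_q$. Exponents of nonzero field elements are read in $\mathbb Z_N=\mathbb Z/N\mathbb Z$. For odd $m$ put $\sigma=2^{(m+1)/2}$, so that $\sigma^2=2$ and $(\sigma+1)(\sigma-1)=1$ in $\mathbb Z_N$.

The main theorem of Ding, Qu, Wang, Yuan and Yuan [4, Theorem 2.3] says that $x+x^3+x^{3-2\sigma}$ permutes $\mathbb F_q$ for odd $m$. This trinomial and three other known ones arise from $x^r(1+x+x^\sigma)$ by invertible monomial substitutions.

| $r$ | $x$ replaced by | trinomial | source |
|---|---|---|---|
| $-3/2$ | $x^{-2}$ | $x+x^3+x^{3-2\sigma}$ | [4, Theorem 2.3] |
| $-1-\sigma$ | $x^{1-\sigma}$ | $x+x^{\sigma-1}+x^{2-\sigma}$ | [4, Theorem 2.1] |
| $\sigma/2$ | $x^\sigma$ | $x+x^3+x^{\sigma+1}$ | Dobbertin [5] |
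| $-1-\sigma/2$ | $x^{-2-2\sigma}$ | $x^\sigma+x^{\sigma+2}+x^{3\sigma+4}$ | Cherowitzo [2] |

Later, Li, Qu and Chen [7] found the family $x+ax^{\sigma-1}+a^{-1-\sigma}x^{\sigma+1}$, and Ma, Zhang, Feng and Ge [8] found two families of the same kind. All three are equivalent to the last row under scaling and monomial substitution.

These results give sufficient conditions only. Converses are known when $x^\sigma$ is replaced by $x^2$. Penttila and Storme [9] classified the monomial flocks of the quadratic cone for even $q$, and Bhattacharya and Sarkar [1] classified the permutations $x^{2^s+1}+x^{2^{s-1}+1}+\alpha x$. Monomial flocks of other cones are studied in [2, 3]. I know of no earlier classification for $x^\sigma$ covering infinitely many fields.

**Theorem 1.** Let $m\ge87$ be odd, let $r$ be any positive integer, and let $a,b\in\mathbb F_q^*$. Then $x^r(1+ax+bx^\sigma)$ permutes $\mathbb F_q$ if and only if
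$$b=a^\sigma\quad\text{and}\quad r\equiv-\tfrac32,\ \ -1-\sigma,\ \ \tfrac\sigma2\ \text{ or }\ -1-\tfrac\sigma2\pmod N .$$

The condition on the coefficients holds in every degree and for every generator of the Galois group.

**Theorem 2.** Let $m\ge2$, and let $\tau=2^j$ with $\gcd(j,m)=1$. Let $r\ge1$ and $a,b\in\mathbb F_q^*$. If $x^r(1+ax+bx^\tau)$ permutes $\mathbb F_q$, then $m$ is odd and $b=a^\tau$.

The new statements are Theorem 2, the "only if" part of Theorem 1, and a consequence for flocks (Corollary 9). They turn both odd-degree theorems of [4] into cases of one classification. There is no bound on $r$ in terms of $q$, unlike in classifications based on the Hasse–Weil bound.

The "if" part is known. Section 4 gives a short uniform proof of it for all odd $m\ge3$. With Theorem 2, this determines the admissible coefficients for each row of the table for every odd $m\ge3$. I do not decide whether further exponents $r$ occur for odd $m\le85$. No computer calculation is used.

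## 2. A trace criterion

Let $m\ge2$, let $\tau$ be as in Theorem 2, and put $d=1/(\tau-1)\in\mathbb Z_N$. Replace $x$ by $\lambda x$, where $\lambda^{\tau-1}=a/b$. Up to a constant factor, the trinomial becomes
$$f(x)=x^r(c+x+x^\tau),\qquad c=\frac1{a\lambda},$$
and $c=1$ exactly when $b=a^\tau$. The following lemma is a form of Cherowitzo's trace condition for $\alpha$-flocks [2].

**Lemma 3.** The polynomial $f$ permutes $\mathbb F_q$ if and only if $\mathrm{Tr}(c)=1$, the residues $r,r+1,r+\tau$ are units of $\mathbb Z_N$, and
$$\mathrm{Tr}(cR(u))=1\quad\text{for all }u\in\mathbb F_q\setminus\mathbb F_2,\tag{1}$$
where
$$R(u)=(1+u^{ld})\Big(\frac{1+u^k}{1+u}\Big)^d,\qquad k=\frac{r+\tau}{\tau(r+1)},\qquad l=1-k=\frac{(\tau-1)r}{\tau(r+1)}.$$

*Proof.* The image of $x\mapsto x+x^\tau$ is the kernel of the trace. So $f$ has no nonzero root exactly when $\mathrm{Tr}(c)=1$.

For $t\notin\mathbb F_2$ and $x\neq0$, the equation $f(tx)=f(x)$ reads
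$$cC_0+C_1x+C_2x^\tau=0,\qquad (C_0,C_1,C_2)=(1+t^r,\ 1+t^{r+1},\ 1+t^{r+\tau}).$$
At most one $C_i$ vanishes, because $1,\tau,\tau-1$ are units. If one vanishes, the equation has a nonzero solution. Hence $r,r+1,r+\tau$ must be units.

When they are, the substitution $x=(C_1/C_2)^dy$ gives
$$y+y^\tau=cC_0C_2^d/C_1^{\tau d}.$$
The right side is $cR(u)$ with $u=t^{\tau(r+1)}$. The equation is unsolvable exactly when this has trace 1. ∎

## 3. Proof of Theorem 2

We show by induction on $m$ that $c=1$ whenever $f$ permutes $\mathbb F_q$. Then $\mathrm{Tr}(1)=1$, so $m$ is odd. The claim is trivial for $m=1$, so let $m\ge2$.

First, $x^k$ defines a hyperoval; this step is a case of Cherowitzo's construction [2]. Consider the points $(x,x^k)$ for $x\in\mathbb F_q$. If $x,y$ are distinct and nonzero and their chord has slope $\mu$, then
$$R(y/x)=(\mu x^l)^d+(\mu y^l)^d.\tag{2}$$
By (1), $\mathrm{Tr}(c(\mu x^l)^d)\ne\mathrm{Tr}(c(\mu y^l)^d)$. The trace takes only two values, so no three points with nonzero abscissae are collinear. Since $l$ is a unit, no two of them are collinear with the origin. Since $k$ is a unit, no chord has slope 0.

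Thus the $q-1$ chords through each point have every nonzero slope exactly once. In particular, the chords of slope 1 partition $\mathbb F_q\setminus\mathbb F_2$ into pairs $\{x,y\}$ with $x+x^k=y+y^k\ne0$.

Put $c'=c+c^\tau$. Since $R(u^\tau)=R(u)^\tau$, condition (1) also holds for $c^\tau$, so $\mathrm{Tr}(c'R(u))=0$. By (2), $\mathrm{Tr}(c'x^{ld})$ is constant on each pair. Therefore
$$\sum_{x\notin\mathbb F_2}\mathrm{Tr}(c'x^{ld})\,(x+x^k)^{-ld}=0.$$

Let $n\in[1,N-1]$ represent $-ld$, and let $n_p\in[0,N-1]$ represent $1+\tau+\dots+\tau^{p-1}$. Substituting $z=x^{-l}$ gives
$$0=\sum_{p=0}^{m-1}(c')^{\tau^p}\sum_{z\ne0}z^{-n_p}(1+z)^n=\sum_{p=0}^{m-1}(c')^{\tau^p}\binom n{n_p}.$$

The residues $1,\tau,\dots,\tau^{m-1}$ are $1,2,\dots,2^{m-1}$ in some order. Let $p_0$ be the least $p$ for which the binary digit of $n$ belonging to $\tau^p$ is 0. By Lucas' theorem, $\binom n{n_p}$ is odd exactly when $p\le p_0$. The sum telescopes, giving
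$$c=c^{\tau^{p_0+1}}.$$

If $p_0=m-1$, then $ld=1/\tau$, that is, $r\equiv r+1\pmod N$. This is impossible. So $c$ lies in the proper subfield of degree $\gcd(p_0+1,m)$. The polynomial $f$ permutes this subfield, and induction gives $c=1$. ∎

## 4. Reduction to four points in a plane

From now on $m=2h+1\ge3$ and $\tau=\sigma$, so $d=1+\sigma$.

### Notation

Let $s=\sqrt2$, $\mathcal O=\mathbb Z[s]$ and $\Omega=\mathcal O[1/2]$. Identify $x+ys\in\mathbb Q(s)$ with the point $(x,y)$. Put $|(x,y)|=\max(|x|,|y|)$, and take floors coordinatewise. For $i\in\mathbb Z$,
$$s^i\mathcal O=2^{\lceil i/2\rceil}\mathbb Z\times2^{\lfloor i/2\rfloor}\mathbb Z,\qquad |s^iz|\le2^{\lceil i/2\rceil}|z|.$$
Also $|(x+ys)z|\le(|x|+2|y|)|z|$. The *level* $\operatorname{lev}z$ of $z\in\Omega$ is the least $i\ge0$ with $s^iz\in\mathcal O$.

The ring homomorphism $\Omega\to\mathbb Z_N$ with $s\mapsto\sigma$ lets us use points of $\Omega$ as exponents. We write $z\equiv z'$, with no modulus, when $z$ and $z'$ have the same image.

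We work with finite formal $\mathbb F_2$-sums of symbols $[z]$, $z\in\Omega$. Define linear maps $T$ and $\Phi$ by
$$T[z]=\Big[\frac zs\Big]+\Big[\frac{z+1}s\Big],\qquad \Phi[z](u)=\mathrm{Tr}\frac{u^z}{(1+u)^{1+\sigma}}\quad(u\in\mathbb F_q\setminus\mathbb F_2).$$
In coordinates, $T[x,y]=[y,\frac x2]+[y,\frac{x+1}2]$. Raising to the power $\sigma$ inside the trace shows that
$$\Phi\circ T=\Phi.\tag{3}$$

Put $z^*=1+s-z$ and $\langle z\rangle=[z]+[z^*]$. The operator $T$ commutes with the reflection $z\mapsto z^*$. We have
$$\frac{u+u^\sigma}{(1+u)^{1+\sigma}}=\frac1{1+u}+\frac1{1+u^\sigma}=1+\frac{1+u^{1+\sigma}}{(1+u)^{1+\sigma}},$$
and hence
$$\Phi\langle0,1\rangle=0,\qquad\Phi\langle1,1\rangle=1.\tag{4}$$

### The four-point condition

For $k\in\Omega$ and $l=1-k$, let $E$ be the list
$$k+\tfrac s2,\quad l+\tfrac s2,\quad(1+s)k,\quad(1+s)l,$$
and put
$$A_k=\sum_{e\in E}[e]=\langle k+\tfrac s2\rangle+\langle(1+s)k\rangle=A_{1-k}.$$

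The numerator of $R(u)$ is $(1+u^k)(1+u^{\sigma k})(1+u^{(1+\sigma)l})$. Its eight exponents are
$$0,\quad 1+s,\quad k,\quad sk,\quad l+s,\quad 1+sl,\quad (1+s)k,\quad (1+s)l.$$
Now $T[sk]=[k]+[k+\frac s2]$ and $T[1+sl]=[l+\frac s2]+[l+s]$. So (3) and (4) give
$$\mathrm{Tr}\,R=1+\Phi(A_k).\tag{5}$$

The coordinate formula for $T$ gives the following identities:
$$\begin{aligned}
A_{1/2}&=0,\\
A_{1-s/2}&=T\langle0,1\rangle,\\
A_{3-3s/2}&=\langle0,1\rangle+(1+T)\big(\langle3,-1\rangle+\langle-1,2\rangle+\langle2,0\rangle\big),\\
A_1&=T\langle1,1\rangle,\\
A_{1+s}&=\langle1,1\rangle+(1+T)\big(\langle3,2\rangle+\langle2,2\rangle+\langle2,1\rangle\big).
\end{aligned}\tag{6}$$
Thus $\Phi(A_k)=0$ in the first three cases, and $\Phi(A_k)=1$ in the last two. Sections 5–7 prove the converse.

**Proposition 4.** Let $m\ge87$ be odd. If $\Phi(A_k)=0$, then $k$ or $1-k$ has the same image in $\mathbb Z_N$ as one of $\frac12$, $1-\frac s2$, $3-\frac{3s}2$.

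*Proof of Theorem 1, given Proposition 4.* By Theorem 2 we may assume $c=1$. The exponents $r=-\frac32,\ -1-\sigma,\ \frac\sigma2,\ -1-\frac\sigma2$ give, respectively,
$$k=\tfrac{3\sigma}2-2,\qquad\tfrac12,\qquad3-\tfrac{3\sigma}2,\qquad1-\tfrac\sigma2 .$$
In each case $r,r+1,r+\sigma$ lie in the group generated by the units $-1,3,\sigma,1+\sigma$. Lemma 3, (5) and (6) show that $f$ is a permutation, for every odd $m\ge3$.

Conversely, let $f$ be a permutation. By Lemma 3, (5) and Proposition 4, $k$ is one of these four values or $\sigma/2$. The identity $\sigma k-1=(\sigma-1)/(r+1)$ excludes $k=\sigma/2$ and shows that $k$ determines $r$ modulo $N$. ∎

In Sections 5–7 we assume $\Phi(A_k)=0$.

## 5. An identity for binary digits

As in Glynn's criterion for monomial hyperovals [6], we translate the condition into binary digits. For $1\le i\le m$, let $\chi_i:\mathbb Z_N\to\mathbb F_2$ be the indicator of the set of $2^{m-i}$ distinct residues
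$$\sum_{p=i}^{m-1}\epsilon_p\sigma^p,\qquad\epsilon_p\in\{0,1\}.$$

**Lemma 5.** For every $n\in\mathbb Z_N$,
$$\sum_{i=1}^m\sum_{e\in E}\chi_i(n-\sigma^ie)=0.\tag{7}$$

*Proof.* Write the trace as $\sum_{i=1}^m(\cdot)^{\sigma^i}$ and multiply $\Phi(A_k)=0$ by $(1+u)^{1+\sigma}$. Since $(1+\sigma)(1-\sigma^i)=\sum_{p=i}^{m-1}\sigma^p$ in $\mathbb Z_N$, we obtain
$$\sum_{i=1}^m\sum_{e\in E}u^{\sigma^ie}\prod_{p=i}^{m-1}(1+u^{\sigma^p})=0$$
for $u\notin\mathbb F_2$. This also holds at $u=1$, because $E$ has four entries. After reducing exponents modulo $N$, every coefficient therefore vanishes. The coefficient of $u^n$ is the left side of (7). ∎

Next we express $\chi_i$ geometrically. Put $\pi=s^m-1=2^hs-1$. It has norm $-N$ and maps to 0, so the kernel of $\mathcal O\to\mathbb Z_N$ is $\pi\mathcal O$. From $\pi(s^m+1)=N$ we get
$$\frac{(x,y)}\pi=\frac{(x+2^{h+1}y,\ 2^hx+y)}N,\qquad|z/\pi|\le2^{1-h}|z|.\tag{8}$$

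**Lemma 6.** Let $1\le i\le m$.

(a) For $z\in\mathcal O$, we have $\chi_i(z)=1$ if and only if $z+\lfloor z/\pi\rfloor\in s^i\mathcal O$.

(b) For $z\in\Omega$ with $\operatorname{lev}z\le m-i$, we have $\chi_i(z)=1$ if and only if $\lfloor z+z/\pi\rfloor\in s^i\mathcal O$.

*Proof.* Let $L(z)\in\mathcal O$ have as coordinates the least nonnegative residues of $z$ and $2^hz$ in $\mathbb Z_N$. We have $\sigma^{2p}=2^p$ and $2^h\sigma^{2p+1}=2^p$ in $\mathbb Z_N$. So the low binary digits of the two coordinates are the digits of $z$ belonging to the even and the odd powers of $\sigma$. Hence $\chi_i(z)=1$ exactly when $L(z)\in s^i\mathcal O$.

For $z\in\mathcal O$ we have $L(z)/N=z/\pi-\lfloor z/\pi\rfloor$. Indeed, this holds for $z\in\mathbb Z$ by (8), and both sides depend only on $z$ modulo $\pi$. Thus
$$L(z)=(s^m+1)z-N\lfloor z/\pi\rfloor\equiv z+\lfloor z/\pi\rfloor\pmod{s^m},$$
which proves (a). For (b), apply (a) to $s^mz$, which lies in $s^i\mathcal O$ and has the same image as $z$. ∎

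## 6. The exponent has a small representative

Let $m\ge87$, so $h\ge43$. Put
$$g=\Big\lfloor\frac{h-21}2\Big\rfloor\ge11,\qquad t=h-g,\qquad v=g+5.$$
Since $t\le g+22$, we have
$$60t<2^g,\qquad h\ge2v+11.\tag{9}$$

**Lemma 7.** The residue of $k$ has a representative in $\Omega$ of level at most 3 for which $|e|\le2^v$ for all $e\in E$.

*Proof.* For now, represent the four residues $e$ by ordinary integers. Put $K=2t$ and $B=\{0,\dots,2^t-1\}^2$. Then $B$ is a complete residue system for $\mathcal O/s^K\mathcal O$.

*Step 1: choosing a translate of $B$.* Let
$$G(n)=\sum_{i=1}^{K}\sum_{e\in E}\chi_i(n-\sigma^ie).$$
By (7), $G$ equals the corresponding sum over $i>K$. So its support has at most $4(2^{m-K}-1)$ elements.

Choose $n\in\{0,\dots,N-1\}$ uniformly at random. The expected number of $\beta\in B$ with $G(n+\beta)=1$ is at most $4(2^m-2^K)/N<4$. The probability that there are five or more is therefore less than $4/5$.

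By (8), for $\beta\in B$ the coordinates of $\beta/\pi$ lie in $[0,2^{h+t+1}/N]$ and $[0,2^{h+t}/N]$. Modulo 1, each coordinate of $(n-s^ie)/\pi$ is uniformly distributed on $\frac1N\mathbb Z/\mathbb Z$. Hence the probability that $\lfloor(n+\beta-s^ie)/\pi\rfloor$ varies with $\beta\in B$, for some $i\le K$ and $e\in E$, is at most
$$8t\cdot\frac{3\cdot2^{h+t}}N=\frac{12t}{2^g}\cdot\frac{2^m}N\le\frac15,$$
by (9).

Fix an $n$ for which neither event occurs, and put $z_{i,e}=-\lfloor(n-s^ie)/\pi\rfloor$. Then
$$z_{i,e}\in\frac{s^ie-n}\pi+[0,1)^2.\tag{10}$$

Define $\mathbb F_2$-valued functions $J_i$ and $D_i$ on $\mathcal O/s^i\mathcal O$. The function $J_i$ is the sum of the indicators of the four classes of the $z_{i,e}$. Put $D_0=0$ and
$$D_i=J_i+\widetilde D_{i-1},$$
where the tilde denotes pullback along the two-to-one reduction map. By Lemma 6(a), $G(n+\beta)=D_K(n+\beta)$ for $\beta\in B$. So the support of $D_K$ has at most four elements.

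*Step 2: a forced coincidence.* We claim that one of the following holds.

- (a) Two different entries $e,e'$ of $E$ satisfy $z_{K-1,e}\equiv z_{K-1,e'}\pmod{s^{K-2}}$.
- (b) For every $e\in E$ there is $e'\in E$ with $z_{K,e}\equiv z_{K-1,e'}\pmod{s^{K-2}}$.

Suppose (a) fails. The functions $D_{K-1}$ and $J_{K-1}$ have the same sum over each fibre of reduction modulo $s^{K-2}$. So $D_{K-1}$ has a support point above each of the four classes $z_{K-1,e}\bmod s^{K-2}$.

Consequently $\widetilde D_{K-1}=D_K+J_K$ has at least eight support points. It also has at most eight. Thus $D_{K-1}$ has no other support points, and $D_K$ and $J_K$ have disjoint supports of size four. Every $z_{K,e}$ then lies in the support of $\widetilde D_{K-1}$, which gives (b).

*Step 3: solving for $k$.* Put $M=2^{g+2}$. Call a residue *small* if it has a representative $\nu\in\mathcal O$ with $|\nu|\le M$.

Insert (10) into a congruence from Step 2 and multiply by $\pi/s^{K-2}=2^{1-t}\pi$. The error term becomes an element of $\mathcal O$ of size less than $2^{1-t}(2^{h+1}+1)\le M+1$. So $s(e-e')$ is small in case (a), and $s(se-e')$ is small in case (b).

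Write $\kappa=k-\frac12$. The entries of $E$ are
$$\tfrac{1+s}2\pm\kappa,\qquad\tfrac{1+s}2\pm(1+s)\kappa.\tag{11}$$
We show that
$$\eta\kappa\equiv\mu\quad\text{for some }\eta\in\{1,s+1,s-1\}\text{ and }\mu\in\Omega\text{ with }\operatorname{lev}\mu\le3,\ |\mu|\le M+1.\tag{12}$$

In case (a), $\pm(e-e')$ is one of $2\kappa$, $2(1+s)\kappa$, $s\kappa$, $s(1+s)\kappa$. So (12) holds with $\mu=\pm\nu/s^3$ or $\pm\nu/s^2$.

In case (b), take for $e$ the two entries of (11) with a plus sign. We obtain
$$\alpha\kappa\equiv\frac\nu s-\frac12,\qquad\alpha'\kappa\equiv\frac{\nu'}s-\frac12,\qquad|\nu|,|\nu'|\le M,$$
where $\alpha\in\{s-1,\ s+1,\ -1,\ 2s+1\}$ and $\alpha'\in\{s+1,\ 1,\ s+3,\ 2s+3\}$. This gives (12) at once unless $\alpha=2s+1$ and $\alpha'\in\{s+3,2s+3\}$. In that case $\alpha'-\alpha$ is $s(s-1)$ or $s^2$. Subtracting gives (12) with $\mu=(\nu'-\nu)/s^2$ or $(\nu'-\nu)/s^3$.

Finally, choose the representative $k=\frac12+\mu/\eta$. It has level at most 3. Both $1/\eta$ and $(1+s)/\eta$ lie in $\{1,\ s\pm1,\ 3+2s\}$. So (11) gives
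$$|e|\le\tfrac12+7(M+1)\le8M=2^v.\qquad∎$$

## 7. Proof of Proposition 4

Fix the representative $k$ from Lemma 7. Put
$$A=A_k,\qquad\lambda=\max(1,\operatorname{lev}k)\le3,\qquad Q=[0,1]^2,$$
$$I=2v+9,\qquad S=\sum_{j=0}^{m-I-1}T^jA.$$
Write $S(z)$ and $A(z)$ for the coefficients of $[z]$. Every $e\in E$ has level at most $\lambda$, and
$$T^j[e]=\sum_{\epsilon\in\{0,1\}^j}\Big[s^{-j}e+\sum_{p=1}^j\epsilon_ps^{-p}\Big].\tag{13}$$
The points in (13) are distinct, have level at most $j+3$, and lie within distance $2^{v-\lfloor j/2\rfloor}$ of $Q$.

**Lemma 8.** Let $n\in\Omega$ have level exactly $\lambda$. Put $\delta=(0,2^{-v-6})$ if $\lambda$ is odd, and $\delta=(2^{-v-6},0)$ if $\lambda=2$.

(a) If $|n|\le2^v+1$, then $S(n)=S(n+\delta)$.

(b) If $n\notin Q$, then $S(n)=0$.

*Proof.* (a) We compare (7) at $n$ and at $n+\delta$. By (9), both points have level at most $2v+12\le m-I$.

*Terms with $i>I$.* Put $j=m-i$. Then $\chi_i(n-\sigma^ie)=1$ exactly when $n$ has the same image in $\mathbb Z_N$ as a point in (13). The difference $z$ of two such points satisfies
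$$|z|\le3\cdot2^v,\qquad\operatorname{lev}z\le m-I+2=2(h-v-3).$$
Since $z\equiv0$, the coordinates of $z/\pi$ lie in $2^{v+3-h}\mathbb Z$. But $|z/\pi|\le6\cdot2^{v-h}$ by (8), so $z=0$. The terms with $i>I$ therefore sum to $S(n)$. In the same way, at $n+\delta$ they sum to $S(n+\delta)$.

*Terms with $1\le i\le I$.* Put $z=n-s^ie$ and $z'=z+\delta$. By (8) and (9),
$$|z|,|z'|<2^{2v+6}\le2^{h-5},\qquad|z/\pi|,|z'/\pi|<\tfrac1{16}.$$
Since $s^ie$ has level less than $\lambda$, the point $z$ has level exactly $\lambda$. Its coordinates lie in $\frac14\mathbb Z$, and the coordinate changed by $\delta$ is not an integer.

We claim that $\lfloor z+z/\pi\rfloor=\lfloor z'+z'/\pi\rfloor$. In a nonintegral coordinate of $z$ this is clear, since the perturbations are smaller than $\frac14$.

If the unchanged coordinate is an integer, the floor there is determined by the sign of that coordinate of $z/\pi$, respectively $z'/\pi$. The changed coordinate has absolute value at least $\frac18$, and $2^h/8>\max(|z|,|z'|)$. So by (8) the sign in question is the sign of the changed coordinate. That sign is the same for $z$ and $z'$, which proves the claim.

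By Lemma 6(b), the terms with $i\le I$ agree at $n$ and $n+\delta$. Now (7) gives (a).

(b) If $|n|>2^v+1$, this follows from (13). Otherwise, $n+\delta$ has level at least $2v+11$, so it can occur in $T^jA$ only for $j\ge2v+8$. All points occurring for these $j$ are within $\frac1{16}$ of $Q$. But $n$ is at distance at least $\frac14$ from $Q$. Thus $S(n+\delta)=0$, and (a) applies. ∎

On points of positive level, $T$ raises the level by exactly one. We may replace $k$ by $1-k$ at will, since this does not change $A$.

### The cases $\lambda=2$ and $\lambda=3$

Suppose $\kappa=k-\frac12=(x,y)$ is nonzero. The four points (11) are then distinct and have level $\lambda$, and $S$ agrees with $A$ at that level. By Lemma 8(b) they all lie in $Q$. Since $(1+s)\kappa=(x+2y,\ x+y)$, we get
$$|x|,\ |y|,\ |x+2y|\le\tfrac12 .$$

If $\lambda=2$, then $x\in\mathbb Z$ and $y\in\frac12\mathbb Z$. This forces $\kappa=0$, a contradiction.

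If $\lambda=3$, we may assume $y=\frac14$. Then $x\in\{-\frac12,0\}$, so
$$A=\langle0,\tfrac34\rangle+\langle\tfrac12,\tfrac14\rangle\qquad\text{or}\qquad A=\langle0,\tfrac14\rangle+\langle\tfrac12,\tfrac14\rangle .$$
Apply Lemma 8(a) to $n=(0,\frac34)$. The point $n+\delta$ has level $2v+11$, so only $T^{2v+8}A$ contributes to $S(n+\delta)$. The points of $T^{2v+8}[e]$ are $(e+\beta)/2^{v+4}$ with $\beta\in\{0,\dots,2^{v+4}-1\}^2$. Also
$$2^{v+4}(n+\delta)=(0,\ 3\cdot2^{v+2}+\tfrac14).$$
So $e\in Q$ contributes exactly when $e=(0,\frac14)$. Lemma 8(a) now says that $A(0,\frac34)=A(0,\frac14)$, which is false for both candidates.

Hence $\lambda\ge2$ implies $k=\frac12$.

### The case $\lambda=1$

Exactly one of $k+\frac s2$ and $(1+s)k$ lies in $\mathcal O$. Call it $n_0=(x_0,x_1)$, and call the other one $w$. Replacing $k$ by $1-k$ reflects both points, so we may assume $x_0\ge1$. There are two types:
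$$\begin{aligned}
\text{I:}&\quad n_0=k+\tfrac s2,&w&=(x_0+2x_1-1,\ x_0+x_1-\tfrac12);\\
\text{II:}&\quad n_0=(1+s)k,&w&=(2x_1-x_0,\ x_0-x_1+\tfrac12).
\end{aligned}$$

Define
$$x_{i+2}=\lceil x_i/2\rceil,\qquad n_i=(x_i,x_{i+1}),\qquad w_i=(x_{i+1},\ \lfloor x_i/2\rfloor+\tfrac12).$$
Then $T[n_i]=[n_{i+1}]+[w_i]$. The level-one part of $S$ is therefore
$$\langle w\rangle+\sum_{i=0}^{m-I-2}\langle w_i\rangle.$$

Put $X_i=\max(x_i,1-x_i)\ge1$. Then $X_{i+2}=\lceil X_i/2\rceil$ and $|\lfloor x_i/2\rfloor|=\lfloor X_i/2\rfloor$. Thus $w_i\in Q$ exactly when $X_i=X_{i+1}=1$. Let $\rho$ be the first such index; all later indices have the same property. Since $X_0,X_1\le2^v$, we have $\rho\le2v\le m-I-2$. Lemma 8(b) gives
$$\sum_{i<\rho}\langle w_i\rangle=\begin{cases}\langle w\rangle&\text{if }w\notin Q,\\0&\text{if }w\in Q.\end{cases}\tag{14}$$

Suppose $\langle w_i\rangle=\langle w_j\rangle$ with $i<j<\rho$. Then $X_{i+1}=X_{j+1}$ and $\lfloor X_i/2\rfloor=\lfloor X_j/2\rfloor$.

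- If $j-i$ is even, then $X_{i+1}=1$ and $X_j\le X_{i+2}$.
- If $j-i$ is odd, then $X_j\le X_{i+1}=X_{j+1}\le X_{i+2}$.

In both cases $X_{i+1}$ and $X_j$ are at most $\lceil X_i/2\rceil$. So $\lfloor X_i/2\rfloor\le\lfloor\lceil X_i/2\rceil/2\rfloor$, which forces $X_i\in\{1,3\}$. The value 1 would give $X_{i+1}=1$, contradicting $i<\rho$. Hence $X_i=3$ and $X_{i+1}\le2$.

At most one index $i$ has this property, so at most two terms on the left of (14) cancel. Thus $\rho\le3$. If $\rho\ge2$, a cancellation must occur. Then $X_{i+2}=2$ gives $\rho\ge i+3$, so $i=0$. If $\rho\le1$, then $X_0\le2$ and $X_1=1$. Altogether,
$$(X_0,X_1)\in\{(1,1),(2,1),(3,1),(3,2)\}.$$

This leaves eight points $n_0$. A check mark shows where (14) holds.

| $n_0$ | left side of (14) | $w$, type I | $w$, type II |
|---|---|---|---|
| $(1,0)$ | $0$ | $(0,\frac12)$ ✓ | $(-1,\frac32)$ |
| $(1,1)$ | $0$ | $(2,\frac32)$ | $(1,\frac12)$ ✓ |
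| $(2,0)$ | $\langle0,\frac32\rangle$ | $(1,\frac32)$ | $(-2,\frac52)$ |
| $(2,1)$ | $\langle1,\frac32\rangle$ | $(3,\frac52)$ | $(0,\frac32)$ |
| $(3,0)$ | $\langle2,\frac12\rangle$ | $(2,\frac52)$ | $(-3,\frac72)$ |
| $(3,1)$ | $\langle2,\frac12\rangle$ | $(4,\frac72)$ | $(-1,\frac52)$ |
| $(3,-1)$ | $\langle0,\frac32\rangle$ | $(0,\frac32)$ ✓ | $(-5,\frac92)$ |
| $(3,2)$ | $\langle1,\frac32\rangle$ | $(6,\frac92)$ | $(1,\frac32)$ ✓ |

The marked entries give $k=1-\frac s2$, $1$, $3-\frac{3s}2$ and $1+s$. By (6), the second and fourth have $\Phi(A_k)=1$, so they are excluded. This proves Proposition 4, and hence Theorem 1. ∎

## 8. Monomial flocks

Consider the cone in $\mathrm{PG}(3,q)$ with vertex $(0,0,0,1)$ over the translation oval $\{(1,x,x^\sigma):x\in\mathbb F_q\}\cup\{(0,0,1)\}$. A *flock* is a set of $q$ planes that partition the cone minus its vertex. The following is an analogue for this cone of the Penttila–Storme classification [9].

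**Corollary 9.** Let $m\ge87$ be odd, let $a,b\in\mathbb F_q^*$, and let $n_0,n_1,n_2$ be positive integers. Suppose the planes
$$Y_3=t^{n_0}Y_0+at^{n_1}Y_1+bt^{n_2}Y_2\qquad(t\in\mathbb F_q)$$
form a flock. Then one of the following holds.

- The flock is linear, with $n_0\equiv n_1\equiv n_2\pmod N$.
- We have $b=a^\sigma$, and modulo $N$ the triple $(n_0,n_1,n_2)$ is a unit multiple of $(r,r+1,r+\sigma)$ for one of the four values of $r$ in Theorem 1.

*Proof.* For $t\ne t'$ put $C_i=t^{n_i}+(t')^{n_i}$. The flock condition says that $C_2\ne0$ and that $C_0+aC_1x+bC_2x^\sigma$ has no root in $\mathbb F_q$. Hence no $C_i$ vanishes, and all $n_i$ are units. Reparametrize so that $n_1=1/\sigma$, and put $k=n_2$, $l=1-k$ and $c=(b/a^\sigma)^d$. As in Lemma 3,
$$\mathrm{Tr}\big(cC_0C_2^d/C_1^{\sigma d}\big)=1.$$

Taking $t'=0$ gives $\mathrm{Tr}(ct^{n_0-ld})=1$ for all $t\ne0$. Summing over $t$ forces $n_0=ld$ in $\mathbb Z_N$ and $\mathrm{Tr}(c)=1$. Taking $t'=1$ then gives (1).

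Condition (1) also holds for every conjugate of $c$. Summing over the $m$ conjugates gives $\mathrm{Tr}\,R=1$, so Proposition 4 applies by (5).

If $k=\sigma/2$, then $n_0=n_1=n_2$ in $\mathbb Z_N$. Otherwise $k$ comes from one of the four values of $r$, and
$$(n_0,n_1,n_2)=\frac{(r,\ r+1,\ r+\sigma)}{\sigma(r+1)}.$$
Lemma 3 and Theorem 2 then give $c=1$, that is, $b=a^\sigma$. ∎
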